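\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\SB}{\mathcal{S}^{B}_{\mathrm{nc}}}

\title{Tokens, rumors and minimal transitive factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the formula that counts minimal
  transitive factorizations of a permutation with two cycles. A rumor spreading
  along the transpositions selects a spanning tree, and this tree is encoded by
  a word. We also reprove the 2-1 correspondence of Kim, Seo, and Shin, and
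  extend the count to any number of cycles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a partition of $n$, and let
$\alpha_\lambda\in\Sym_n$ have the cycles $(1\dots\lambda_1)$,
$(\lambda_1+1\dots\lambda_1+\lambda_2)$, and so on. A \emph{minimal transitive
factorization} of $\alpha_\lambda$ is a sequence of $n+\ell-2$ transpositions
that generate $\Sym_n$ and have product $\alpha_\lambda$. We write $\F_\lambda$
for the set of these sequences. The formula
\begin{equation}\label{eq:hurwitz}
\abs{\F_\lambda}=(n+\ell-2)!\,n^{\ell-3}
\prod_{a=1}^{\ell}\frac{\lambda_a^{\lambda_a}}{(\lambda_a-1)!}
\end{equation}
goes back to Hurwitz \cite{Hur91}, whose argument was completed by Strehl
\cite{Str96}. Goulden and Jackson \cite{GJ97} proved it with generating
functions, and Bousquet-M\'elou and Schaeffer \cite{BMS00} derived it from a
count of planar constellations. Duchi, Poulalhon, and Schaeffer
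\cite{DPS14a,DPS14b} found bijective proofs based on planar maps.

For one cycle, \eqref{eq:hurwitz} is the count $n^{n-2}$ of D\'enes
\cite{Den59}. For two cycles it reads
\begin{equation}\label{eq:pq}
\abs{\F_{(p,q)}}=\frac{pq}{p+q}\binom{p+q}{q}p^pq^q .
\end{equation}
Arnold \cite{Arn96} obtained this case geometrically. Irving proved it by
pruning planar maps (see \cite{Irv09}), and Pr\'eville-Ratelle \cite{PR08} by a
bijection involving trees attached to cyclically ordered boxes. Kim, Seo, and
Shin \cite{KSS12} showed that the connected maximal chains of annular
noncrossing permutations of type $B$ map 2-1 onto $\F_{(p,q)}$. They deduced
\eqref{eq:pq} from this map, a chain enumeration of Goulden, Nica, and Oancea
\cite{GNO11}, and a binomial summation.

In this paper we prove \eqref{eq:pq} from two elementary statements. The first
encodes trees by words and is proved by removing a leaf. The second says which
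transposition to delete in order to get a tree, and is proved by counting tokens
of one color. We need no earlier enumeration, no embedding in a surface, and no
summation.

The closest earlier work is \cite{DPS14b}. Our codes carry essentially the same
data as the Hurwitz mobiles counted there, and our rumor plays the part of their
distance labeling. The simplification lies in the proof of bijectivity, where
the single equation \eqref{eq:leak} takes the place of the topological
arguments. Two other ingredients have known relatives. Lemma~\ref{lem:word} is a
variant of the parking function codes of Stanley \cite{Sta97} and Biane
\cite{Bia02}, with a proof in the manner of Pr\"ufer's code.
Lemma~\ref{lem:unique} was suggested by Bernardi's bijection \cite{Ber08}
between spanning trees and outdegree sequences. Following the objects that the
transpositions move is a standard device; see Apostolakis \cite{Apo18}.

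Section~\ref{sec:words} contains the code for trees, and
Section~\ref{sec:chords} completes the proof of \eqref{eq:pq}. The remaining two
sections are not needed for it. In Section~\ref{sec:B} we give a short proof of
the 2-1 theorem of \cite{KSS12}, and in Section~\ref{sec:general} we check that
the argument for \eqref{eq:pq} also proves \eqref{eq:hurwitz}.

\section{Planted trees and words}\label{sec:words}

Permutations are composed from right to left. We use two basic facts.
Multiplying by $(x~y)$ merges the cycles of $x$ and $y$ if they are different,
and splits their common cycle in two otherwise. A set of transpositions
generates the symmetric group exactly when, viewed as edges, they form a
connected graph.

A \emph{schedule} on an $n$-element set $V$ is a sequence $(e_1,\dots,e_k)$ of
edges on $V$, called its \emph{steps}. Loops and repeated edges are allowed. Its
\emph{product} is $e_1\cdots e_k$, where a loop acts as the identity and any
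other edge as a transposition. To \emph{run} the schedule, put a token named $v$
on each vertex $v$, and at step $i$ exchange the tokens on the ends of $e_i$.
After step $i$ the vertex $v$ holds the token $e_1\cdots e_i(v)$.

\begin{lem}\label{lem:delete}
  Fix $1\le j\le k$ and distinct $x,y\in V$. Deleting step $j$ is a bijection
  from the schedules of length $k$ whose step $j$ exchanges the tokens $x$ and
  $y$ to all schedules of length $k-1$. It interchanges the tokens $x$ and $y$
  in all later steps, and multiplies the product on the left by $(x~y)$.
\end{lem}

\begin{proof}
  The deleted edge is recovered as the one joining the positions of $x$ and $y$
  after $j-1$ steps. The rest follows from
  $e_1\cdots e_{j-1}=(x~y)\,e_1\cdots e_j$.
\end{proof}

\begin{defn}
  A \emph{planted tree} is a schedule consisting of one loop and the $n-1$ edges
  of a tree on $V$, in any order. We direct the edges toward the loop, so that
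  each vertex is the tail of exactly one step. Run the schedule, and just before
  each step \emph{record} the token on its tail. The result $w_1\dots w_n\in V^n$
  is the \emph{word} of the planted tree.
\end{defn}

The product of a planted tree is an $n$-cycle, since each tree edge joins two
components formed by the earlier edges and hence merges two cycles.

\begin{lem}\label{lem:word}
  For every $n$-cycle $c$ on $V$ and every $w\in V^n$, exactly one planted tree
  has product $c$ and word $w$.
\end{lem}

\begin{proof}
  We use induction on $n$, the case $n=1$ being clear. Let $n\ge2$. Choose a
  letter $v$ of $w$, with first occurrence $w_i$, such that $c(v)$ does not
  occur after $w_i$. If the letters of $w$ are distinct, the last one will do.
  Otherwise they form a nonempty proper subset of $V$, which contains some $v$
  but not $c(v)$.

  Consider a planted tree with product $c$ and word $w$. A token that takes part
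  in a step without being recorded lands on a vertex whose outgoing edge has
  been used. The same then happens at each of its later moves, so it is never
  recorded afterwards. Hence the token $v$ takes part in no step before $i$.
  Thus $e_i$ is the first edge at the vertex $v$, and its tail is $v$. If there
  were later edges at $v$, the last one would point to $v$ and record the token
  that ends there, namely $c(v)$, contrary to our choice. So $v$ is a leaf, and
  step $i$ exchanges the tokens $v$ and $c(v)$.

  By Lemma~\ref{lem:delete}, deleting this step leaves a planted tree on
  $V\setminus\set{v}$. Its product $(v~c(v))\,c$ is the cycle $c$ with $v$
  removed, and its word comes from $w$ by deleting $w_i$ and changing each later
  $v$ to $c(v)$. By induction there is exactly one such planted tree.
  Conversely, add $v$ to it as an isolated vertex, and insert at position $i$
  the step exchanging the tokens $v$ and $c(v)$. This gives a planted tree with
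  product $c$, whose word is $w$ because $c(v)$ does not occur after $w_i$.
\end{proof}

\section{Balanced chords}\label{sec:chords}

Fix positive integers $p$ and $q$. Let $n=p+q$, $V=\set{1,\dots,n}$, and
$\alpha=(1\dots p)(p+1\dots n)$. The tokens in $P=\set{1,\dots,p}$ are
\emph{red} and those in $Q=\set{p+1,\dots,n}$ are \emph{blue}.

\begin{defn}
  A \emph{marked factorization} is a schedule obtained from an element of
  $\F_{(p,q)}$ by inserting one loop, at any vertex and in any position. A
  \emph{chord} is a step whose deletion leaves a planted tree. Given a chord,
  direct the other $n$ steps as in that tree. Run the whole schedule, chord
  included, and just before each directed step record the token on its tail. The
  chord is \emph{balanced} if exactly $p$ of the $n$ recorded letters are red.
\end{defn}

\begin{lem}\label{lem:count}
  Every chord exchanges a red token and a blue token. The number of pairs
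  consisting of a marked factorization and a balanced chord is
  $(n+1)\,pq\binom{n}{p}p^pq^q$.
\end{lem}

\begin{proof}
  If a chord exchanges $x$ and $y$, then $(x~y)\alpha$ is the product of a
  planted tree. It is therefore an $n$-cycle, so $x$ and $y$ have different
  colors.

  Now fix $1\le j\le n+1$, $x\in P$, and $y\in Q$. By Lemma~\ref{lem:delete},
  the marked factorizations in which step $j$ is a chord exchanging $x$ and $y$
  are in bijection with the planted trees whose product is the $n$-cycle
  $(x~y)\alpha$. The recorded word is the word of the tree with $x$ and $y$
  interchanged from position $j$ on. By Lemma~\ref{lem:word}, each word in $V^n$
  is thus recorded exactly once, and $\binom np p^pq^q$ of these words have $p$
  red letters.
\end{proof}

\begin{lem}\label{lem:unique}
  Every marked factorization has exactly one balanced chord.
\end{lem}

\begin{proof}
  Run the schedule over and over, without resetting the tokens. Since $\alpha$
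  preserves colors, each step finds the same colors on its ends in every round.

  Given a chord, we spread a rumor among the vertices along the other steps. At
  first no vertex is informed. The loop informs its vertex when it is first
  performed. Each other directed step informs its tail when it is first performed
  with its head informed. Vertices stay informed, so eventually all of them are.
  We say that the chord \emph{leaks} each time it is performed with exactly one
  end informed.

  The number of red tokens on informed vertices goes from $0$ to $p$. A directed
  step changes the set of tokens on informed vertices only once, when it informs
  its tail. It then adds the token from its tail, which has the color recorded
  for that step. The chord changes this set only when it leaks. It then trades a
  token for one of the other color, always in the same direction, because its
  informed end is the same at every leak. Therefore
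  \begin{equation}\label{eq:leak}
    p=\#\set{\text{red letters recorded}}\pm\#\set{\text{leaks}},
  \end{equation}
  and a chord is balanced if and only if it never leaks.

  Now start a rumor at the loop as before, but let it spread \emph{freely}: any
  step with exactly one informed end informs the other. The $n$ steps that
  inform a vertex form a planted tree, and the remaining step is a chord that
  never leaks. Conversely, if a chord never leaks, then its rumor obeys the free
  rule, so the chord is this remaining step.
\end{proof}

\begin{thm}\label{thm:main}
  For all positive integers $p$ and $q$,
  \[
  \abs{\F_{(p,q)}}=\frac{pq}{p+q}\binom{p+q}{q}p^pq^q .
  \]
\end{thm}

\begin{proof}
  There are $n(n+1)\abs{\F_{(p,q)}}$ marked factorizations. By
  Lemmas~\ref{lem:count} and~\ref{lem:unique}, this number equals
  $(n+1)\,pq\binom np p^pq^q$.
\end{proof}

For example, take $(1~2~3)(4~5)=(1~2)(2~5)(2~3)(4~5)(3~4)$ and insert a loop at
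the vertex $4$ as the fourth step. The free rumor reaches $4$, $5$, and $3$ in
the first round, $2$ in the second, and $1$ in the third. It never uses step
$3$, which exchanges the tokens $3$ and $5$. The table lists the tokens on the
vertices $1,\dots,5$ before each step.
\[
\begin{array}{l|cccccc}
\text{step} & 1\to2 & 2\to5 & \text{chord }(2~3) & 4\to4 & 5\to4 & 3\to4\\ \hline
\text{tokens} & 12345 & 21345 & 25341 & 23541 & 23541 & 23514\\
\text{recorded} & 1 & 1 & & 4 & 1 & 5
\end{array}
\]
So this marked factorization is encoded by $(j,x,y)=(3,3,5)$ and the word
$11415$, which has $p=3$ red letters.

\section{The 2-1 map from connected maximal chains}\label{sec:B}

We keep the notation of Section~\ref{sec:chords}. Let $B_n$ be the group of
permutations $\pi$ of $\set{\pm1,\dots,\pm n}$ with $\pi(-a)=-\pi(a)$. It
contains $\Sym_n$, and forgetting signs is a homomorphism $\pi\mapsto\abs{\pi}$
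onto $\Sym_n$. The \emph{type $B$ transpositions} are $\epsilon_a=(a~{-a})$ and
$(a~b)({-a}~{-b})$ with $\abs a\ne\abs b$. Let $L(\pi)$ be the least number of
these with product $\pi$, and write $\pi\le\sigma$ if
$L(\sigma)=L(\pi)+L(\pi^{-1}\sigma)$. The poset $\SB(p,q)$ of \emph{annular
noncrossing permutations of type $B$} is the interval from the identity to
$\gamma=\epsilon_1\epsilon_{p+1}\alpha$.

We have $L(\gamma)=n$. Indeed, $\alpha$ is a product of $n-2$ transpositions, and
$\gamma$ fixes no nonzero vector of $\mathbb{R}^n$, whereas a product of fewer
than $n$ reflections does. So the maximal chains $\pi_0<\dots<\pi_n$ of
$\SB(p,q)$ correspond to the factorizations $\gamma=\tau_1\cdots\tau_n$ into
type $B$ transpositions, by $\pi_i=\tau_1\cdots\tau_i$. A cycle $C$ of a signed
permutation is \emph{paired} if $C\neq-C$. A maximal chain is \emph{connected}
if some $\pi_i$ has a paired cycle meeting both $\pm P$ and $\pm Q$.

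\begin{thm}[{\cite[Theorem 5]{KSS12}}]\label{thm:two}
  Sending a chain to $(\abs{\tau_1},\dots,\abs{\tau_n})$ is a 2-1 map from the
  connected maximal chains of $\SB(p,q)$ onto $\F_{(p,q)}$.
\end{thm}

The map is the one in \cite{KSS12}. The theorem follows at once from the next
two lemmas, the second of which puts the sign count of \cite{KSS12} in linear
form.

\begin{lem}
  A maximal chain is connected if and only if
  $(\abs{\tau_1},\dots,\abs{\tau_n})\in\F_{(p,q)}$.
\end{lem}

\begin{proof}
  The $\abs{\tau_i}$ have product $\alpha$, so each of $P$ and $Q$ lies within
  one component of the graph that they form. If the chain is connected, some
  $\abs{\tau_i}$ joins $P$ to $Q$, and the graph is connected. Then at least
  $n-1$ of the $\abs{\tau_i}$ are transpositions. Since $\alpha$ has sign
  $(-1)^n$, all $n$ of them are.

  Conversely, let $(\abs{\tau_1},\dots,\abs{\tau_n})\in\F_{(p,q)}$. The number of
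  cycles of $\abs{\pi_i}$ goes from $n$ to $2$ in $n$ steps, so exactly one
  step, say step $k$, splits a cycle. Every cycle of every $\abs{\pi_i}$ thus
  lies within a cycle of $\abs{\pi_{k-1}}$ or of $\alpha$. Not all the
  $\abs{\pi_i}$ preserve $P$, so $\abs{\pi_{k-1}}$ has a cycle meeting both $P$
  and $Q$. Finally, all cycles of $\pi_{k-1}$ are paired, since by induction
  each step before $k$ merges four distinct cycles $C,D,-C,-D$ into $C\cup D$
  and $-(C\cup D)$.
\end{proof}

\begin{lem}
  For each $(\eta_1,\dots,\eta_n)\in\F_{(p,q)}$, exactly two factorizations
  $\gamma=\tau_1\cdots\tau_n$ into type $B$ transpositions satisfy
  $\abs{\tau_i}=\eta_i$ for all $i$.
\end{lem}

\begin{proof}
  If $\eta_i=(a~b)$, then $\tau_i$ is either $\eta_i$ or
  $\epsilon_a\epsilon_b\eta_i$. Let $S$ be the set of indices of the second
  kind, and let $x_i,y_i$ be the tokens exchanged by $\eta_i$. Moving the signs
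  to the left gives
  $\tau_1\cdots\tau_n=\bigl(\prod_{i\in S}\epsilon_{x_i}\epsilon_{y_i}\bigr)\alpha$.
  In terms of the standard basis $u_1,\dots,u_n$ of $\mathbb{F}_2^n$, this
  equals $\gamma$ if and only if
  \[
  \sum_{i\in S}(u_{x_i}+u_{y_i})=u_1+u_{p+1}.
  \]
  Since $(x_i~y_i)\cdots(x_1~y_1)=\eta_1\cdots\eta_i$ for all $i$, the
  transpositions $(x_i~y_i)$ generate $\Sym_n$ and form a connected graph. So
  the $n$ vectors $u_{x_i}+u_{y_i}$ span the space of vectors with coordinate sum
  zero. This space has dimension $n-1$, so there are exactly two solutions $S$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:two} together count the chains.

\begin{cor}\label{cor:chains}
  The poset $\SB(p,q)$ has $\frac{2pq}{p+q}\binom{p+q}{q}p^pq^q$ connected
  maximal chains.
\end{cor}

\begin{rmk}
  Kim, Seo, and Shin \cite[Remark 3]{KSS12} ask for a bijective proof of
  Corollary~\ref{cor:chains} that avoids their binomial summation. The proof
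  above avoids it, and is bijective up to the factor $n(n+1)$ that comes from
  inserting the loop.
\end{rmk}

\section{Any number of cycles}\label{sec:general}

For general $\lambda$ we need one outside result, the weighted form of Cayley's
formula \cite[Section 5.3]{Sta99}:
\begin{equation}\label{eq:cayley}
\sum_T\prod_{a=1}^{\ell}\lambda_a^{\deg_T(a)}
=\lambda_1\cdots\lambda_\ell\,(\lambda_1+\dots+\lambda_\ell)^{\ell-2},
\end{equation}
where $T$ runs over the trees on $\set{1,\dots,\ell}$.

Give the tokens in the $a$th cycle of $\alpha_\lambda$ the color $a$. A marked
factorization is now an element of $\F_\lambda$ with one loop inserted, and has
$N=n+\ell-1$ steps. A \emph{chord set} is a set of $\ell-1$ steps whose deletion
leaves a planted tree. We record a word of length $n$ as before, and call the
chord set \emph{balanced} if this word has $\lambda_a$ letters of color $a$ for
every $a$.

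\begin{thm}
  Formula \eqref{eq:hurwitz} holds for every partition $\lambda$.
\end{thm}

\begin{proof}
  \emph{Step 1.} Fix the positions of the chords, and the transpositions
  $s_1,\dots,s_{\ell-1}$ of tokens that they perform. By
  Lemma~\ref{lem:delete}, deleting the chords from last to first is a bijection
  from the marked factorizations with these data to the planted trees with
  product $c=s_1\cdots s_{\ell-1}\alpha_\lambda$. It changes each recorded
  letter by a permutation that depends only on its position and the fixed data.
  Now $c$ is an $n$-cycle exactly when each $s_i$ merges two cycles, that is,
  when the $s_i$ form a tree as edges between colors. In that case each word is
  recorded exactly once, by Lemma~\ref{lem:word}. By \eqref{eq:cayley}, the
  number of pairs consisting of a marked factorization and a balanced chord set
  is therefore
  \begin{equation}\label{eq:pairs}
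  \binom{N}{\ell-1}\cdot(\ell-1)!\,n^{\ell-2}\prod_a\lambda_a
  \cdot n!\prod_a\frac{\lambda_a^{\lambda_a}}{\lambda_a!}
  =N!\,n^{\ell-2}\prod_a\frac{\lambda_a^{\lambda_a}}{(\lambda_a-1)!}.
  \end{equation}

  \emph{Step 2.} Given a chord set, spread the rumor along the other steps as in
  Lemma~\ref{lem:unique}. Suppose that the $i$th chord leaks $k_i$ times, and
  that it finds the color $b_i$ on the end that is informed first and the color
  $a_i$ on the other end. Let $r_a$ be the number of recorded letters of color
  $a$. Counting the tokens of each color on informed vertices turns
  \eqref{eq:leak} into
  \[
  (\lambda_1,\dots,\lambda_\ell)=(r_1,\dots,r_\ell)
  +\sum_{i=1}^{\ell-1}k_i\,(u_{a_i}-u_{b_i}),
  \]
  where $u_1,\dots,u_\ell$ is the standard basis of $\mathbb{R}^\ell$. By
  Step~1 the pairs $\set{a_i,b_i}$ are the edges of a tree, so the vectors
  $u_{a_i}-u_{b_i}$ are linearly independent. Hence the chord set is balanced if
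  and only if no chord leaks. As in Lemma~\ref{lem:unique}, this holds for
  exactly one chord set, namely the set of steps that the free rumor never uses.

  Thus \eqref{eq:pairs} is the number $nN\abs{\F_\lambda}$ of marked
  factorizations, which gives \eqref{eq:hurwitz}.
\end{proof}

\end{document}
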